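# Fluctuation exponents of the stationary beta–gamma polymers from fractional moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaumont and Noack proved that the stationary log-gamma, strict-weak, beta and inverse-beta polymers have free energy exponent $1/3$ and path exponent $2/3$. We give a short, self-contained proof of both theorems. Earlier probabilistic proofs bound the variance by first locating the point where the path leaves the axes. We show that this step is unnecessary: the left tail of the free energy follows from the Rains–Emrah–Janjigian–Seppäläinen identity and Markov's inequality. The lower bound on path fluctuations follows from the same identity and Hölder's inequality.

## 1. Introduction

### 1.1 The theorems

Put positive random weights on the edges of $\mathbb Z_+^2$. Edges of the horizontal axis carry copies of a variable $R^1$, and edges of the vertical axis carry copies of $R^2$. The horizontal and vertical edges entering $z\in\mathbb N^2$ carry a copy $(Y^1_z,Y^2_z)$ of a pair $(Y^1,Y^2)$; these are the *bulk* weights. All the copies are independent. The four models are as follows.

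| Model | $R^1$ | $R^2$ | $(Y^1,Y^2)$ | $X$ |
|---|---|---|---|---|
| IG (log-gamma) | $\mathrm{Ga}^{-1}(\mu-\theta,\beta)$ | $\mathrm{Ga}^{-1}(\theta,\beta)$ | $(X,X)$ | $\mathrm{Ga}^{-1}(\mu,\beta)$ |
| G (strict-weak) | $\mathrm{Ga}(\mu+\theta,\beta)$ | $\mathrm{Be}^{-1}(\theta,\mu)$ | $(X,1)$ | $\mathrm{Ga}(\mu,\beta)$ |
| B (beta) | $\mathrm{Be}(\mu+\theta,\beta)$ | $\mathrm{Be}^{-1}(\theta,\mu)$ | $(X,1-X)$ | $\mathrm{Be}(\mu,\beta)$ |
| IB (inverse-beta) | $\mathrm{Be}^{-1}(\mu-\theta,\beta)$ | $\mathrm{Be}^{-1}(\theta,\beta+\mu-\theta)-1$ | $(X,X-1)$ | $\mathrm{Be}^{-1}(\mu,\beta)$ |

Here $\mathrm{Ga}(a,b)$ is the gamma law with shape $a$ and rate $b$, $\mathrm{Be}(a,b)$ is the beta law, and the exponent $-1$ denotes the law of the reciprocal. The parameters satisfy $\mu,\theta,\beta>0$, with $\theta<\mu$ in IG and IB.

The weight of a path is the product of its edge weights. Let $Z_{m,n}$ be the total weight of the up-right paths from $(0,0)$ to $(m,n)$, with $Z_{0,0}=1$. The quenched measure $Q_{m,n}$ chooses such a path with probability proportional to its weight. We write $\mathbb P,\mathbb E$ for the law of the weights, and $P_{m,n}=\mathbb E\,Q_{m,n}$ for the annealed measure.

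For a path, let $v_0(l)$ and $v_1(l)$ be the smallest and largest $i$ such that it visits $(i,l)$. Let $w_0(k)$ and $w_1(k)$ be the smallest and largest $j$ such that it visits $(k,j)$. Its *exit points* from the axes are $t_1=v_1(0)$ and $t_2=w_1(0)$.

Let $\sigma_j^2=\operatorname{Var}\log R^j$. For $\gamma>0$, real $N\ge1$ and $(m,n)\neq(0,0)$, the characteristic direction condition is
$$
|m-N\sigma_2^2|\le\gamma N^{2/3},\qquad |n-N\sigma_1^2|\le\gamma N^{2/3}. \tag{1}
$$

**Theorem 1.** *In each of the four models there are positive constants $c,C,N_0$ such that, if (1) holds and $N\ge N_0$,*
$$
cN^{2/3}\le \operatorname{Var}\log Z_{m,n}\le CN^{2/3}.
$$

**Theorem 2.** *Let $0\le\tau<1$. In each of the four models there are positive constants $b_0,c,c_0,c_1,N_0$ such that (1) implies the following.*

*(a) For all $N\ge1$ and $b\ge b_0$, each of the events*
$$
\begin{aligned}
&\{v_1(\lfloor\tau n\rfloor)\ge\tau m+bN^{2/3}\}, &&\{w_0(\lfloor\tau m\rfloor)\le\tau n-bN^{2/3}\},\\
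&\{w_1(\lfloor\tau m\rfloor)\ge\tau n+bN^{2/3}\}, &&\{v_0(\lfloor\tau n\rfloor)\le\tau m-bN^{2/3}\}
\end{aligned}
$$
*has $P_{m,n}$-probability at most $e^{-cb^3}$.*

*(b) For $N\ge N_0$,*
$$
P_{m,n}\Big(v_1(\lfloor\tau n\rfloor)\ge\tau m+c_1N^{2/3}\ \text{ or }\ w_1(\lfloor\tau m\rfloor)\ge\tau n+c_1N^{2/3}\Big)\ge c_0 .
$$

*In both theorems the constants are uniform for $(\mu,\theta,\beta,\gamma,\tau)$ in a compact set of allowed values.*

These are Theorems 1.2 and 1.5 of Chaumont and Noack [CN], where (a) appears with the weaker bound $C/b^3$.

### 1.2 Previous proofs

Seppäläinen [S] treated the log-gamma model by the coupling method of [CG, BCS]. Chaumont and Noack extended his argument to all four models, and the path exponent of the beta model was found independently in [BRS].

The proof in [CN] differentiates a coupling of the boundary weights to express the variance through the exit points. It estimates these derivatives for each weight distribution, compares variances at different parameters, and closes a pair of inequalities between the variance and the exit points. The lower bounds need a further change of measure built on the upper bounds.

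The simplest previous approach I know uses an identity of Rains [R]. Emrah, Janjigian and Seppäläinen [EJS1, EJS2] proved it probabilistically and deduced right-tail and exit-point bounds for exponential last-passage percolation. Landon and Sosoe [LS] carried this over to the four polymers; Xie [X] has overlapping results. The tail bounds of [LS] imply Theorem 1, and their exit-point bound has the order stated in Theorem 2(a).

The obstacle in that approach is the *left* tail of $\log Z$, which the variance upper bound requires. In [LS] the tail bounds come after three further steps: formulas for the derivatives of $\log Z$ in the boundary parameters, a shift identity for the polymer measure, and an exit-point bound. The left-tail bound of Emrah, Georgiou and Ortmann [EGO] for last-passage percolation also takes exit-point bounds as input.

Theorem 2(b) is deduced in [CN] from the variance formula, the variance lower bound and the exit-point upper bound. Sharper bounds for last-passage percolation [SS, EJS2] combine exit-point upper bounds with the change of measure of [BS]. See [RSS] for exit-point estimates in the log-gamma model.

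### 1.3 What is new

The contribution is the proof. To my knowledge the following two arguments are new.

1. **A left-tail bound without exit points** (Lemma 4). Its proof is two applications of Markov's inequality, and it replaces all three steps just listed. Theorem 1 is therefore proved without the polymer measure, a variance formula, or derivatives of a coupling.

2. **A direct proof of the path lower bound** (Lemma 6). We show that paths with small exit points cannot account for the fractional moments of $Z$. This uses neither Theorem 1 nor any upper bound on the exit points.

The other ingredients are known, and are credited where they appear. All of them are proved here, including the two model-specific facts in Section 2, which [LS] quotes from [CN].

## 2. Two facts about the four models

The *ratio* on the edge from $z$ to $z+e_j$ is $Z_{z+e_j}/Z_z$. On the axes it equals the edge weight. A *down-right path* has steps $e_1$ and $-e_2$.

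The first fact is the Burke property [S, CSS, BRS, T]. We verify it by conditioning on a conserved quotient; compare [CN2].

**Lemma 1.** *The ratios along any finite down-right path in $\mathbb Z_+^2$ are independent. The horizontal ones are distributed as $R^1$ and the vertical ones as $R^2$.*

*Proof.* Extend the path so that it joins the vertical axis to the horizontal axis. The claim holds for the path with the same endpoints that follows the axes. Every other path is obtained from that one by repeatedly replacing the west and south sides of a unit square by its north and east sides.

Consider one replacement. Let $z$ be the north-east corner of the square, and let $\rho$ be the south ratio divided by the west ratio. Since $Z_z=Y^1_zZ_{z-e_1}+Y^2_zZ_{z-e_2}$,
$$
\text{north ratio}=Y^1_z+\rho Y^2_z,\qquad \text{east ratio}=(Y^1_z+\rho Y^2_z)/\rho. \tag{2}
$$
The pair $(Y^1_z,Y^2_z)$ is independent of the ratios on the old path. So it suffices to show that the conditional law of $R^1$ given $R^1/R^2=\rho$ is the law of $Y^1+\rho Y^2$.

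If $p_j$ is the density of $R^j$, this conditional law has density proportional to $r\,p_1(r)\,p_2(r/\rho)$. In the table, factors not depending on $r$ are omitted, and each density is supported where $r$ and the bases of all its powers are positive.

| | $p_1(r)$ | $p_2(r)$ | $r\,p_1(r)\,p_2(r/\rho)$ | $Y^1+\rho Y^2$ |
|---|---|---|---|---|
| IG | $r^{\theta-\mu-1}e^{-\beta/r}$ | $r^{-\theta-1}e^{-\beta/r}$ | $r^{-\mu-1}e^{-\beta(1+\rho)/r}$ | $(1+\rho)X$ |
| G | $r^{\theta+\mu-1}e^{-\beta r}$ | $r^{-\theta-\mu}(r-1)^{\mu-1}$ | $(r-\rho)^{\mu-1}e^{-\beta r}$ | $\rho+X$ |
| B | $r^{\theta+\mu-1}(1-r)^{\beta-1}$ | $r^{-\theta-\mu}(r-1)^{\mu-1}$ | $(r-\rho)^{\mu-1}(1-r)^{\beta-1}$ | $\rho+(1-\rho)X$ |
| IB | $r^{\theta-\mu-\beta}(r-1)^{\beta-1}$ | $r^{-\theta+\mu+\beta-1}(r+1)^{-\mu-\beta}$ | $(r-1)^{\beta-1}(r+\rho)^{-\mu-\beta}$ | $(1+\rho)X-\rho$ |

In each row the third density is that of the displayed affine image of $X$. (In model B, $\rho<1$ almost surely.) ∎

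The second fact is a curvature condition, which is Lemma C.2 of [CN]. We need it only for the lower bounds.

**Lemma 2.** $\kappa:=\frac16\big(\sigma_2^2\,\partial_\theta\sigma_1^2-\sigma_1^2\,\partial_\theta\sigma_2^2\big)>0$.

*Proof.* We must show that $\partial_\theta(\sigma_1^2/\sigma_2^2)>0$. Let $\nu(dr)=|r|(1-e^{-|r|})^{-1}dr$ on $\mathbb R$. The trigamma function is
$$
\Psi_1(x)=(\log\Gamma)''(x)=\int_0^\infty e^{-xr}\,\nu(dr).
$$
The logarithms of $\mathrm{Ga}(a,b)$, $\mathrm{Be}(a,b)$ and $\mathrm{Be}^{-1}(a,b)-1$ variables have variances $\Psi_1(a)$, $\Psi_1(a)-\Psi_1(a+b)$ and $\Psi_1(a)+\Psi_1(b)$, respectively.

In IG we have $\sigma_1^2/\sigma_2^2=\Psi_1(\mu-\theta)/\Psi_1(\theta)$, and the claim follows from $\Psi_1'<0$. In the other models,
$$
\sigma_2^2=\int e^{-\theta r}h(r)\,\nu(dr),\qquad \sigma_1^2=\int f(r)\,e^{-\theta r}h(r)\,\nu(dr),
$$
where

- in G, $\ h=(1-e^{-\mu r})\mathbf 1_{r>0}$ and $f=1/(e^{\mu r}-1)$;
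- in B, $\ h$ is the same and $f=(1-e^{-\beta r})/(e^{\mu r}-1)=\int_0^\beta e^{-xr}dx\big/\int_0^\mu e^{xr}dx$;
- in IB, $\ h=\mathbf 1_{r>0}+e^{(\mu+\beta)r}\mathbf 1_{r<0}$ and $f=(e^{-\beta r}-1)_+$.

In each case $f$ is nonincreasing and nonconstant on $\{h>0\}$. Let $T$ have law proportional to $e^{-\theta r}h(r)\nu(dr)$. Then $\sigma_1^2/\sigma_2^2$ is the mean of $f(T)$, and its derivative in $\theta$ is $-\operatorname{Cov}(f(T),T)>0$. ∎

## 3. Fractional moments

Fix a compact set of allowed parameters. The positive constants $c,C$ may change from line to line. They depend only on this set, as do all named constants and all $O(\cdot)$ bounds. By continuity, $c\le\kappa\le C$.

Divide every horizontal edge weight by $e^{\mathbb E\log R^1}$ and every vertical edge weight by $e^{\mathbb E\log R^2}$. This does not affect $Q_{m,n}$, the variance of $\log Z_{m,n}$, or Lemma 1. So from now on $\mathbb E\log R^j=0$. By Lemma 1, both $\log Z_{0,n}$ and $\log(Z_{m,n}/Z_{0,n})$ are sums of i.i.d. centered variables. Hence
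$$
\mathbb E\log Z_{m,n}=0,\qquad \mathbb E(\log Z_{m,n})^4\le C(m+n)^2. \tag{3}
$$

Define
$$
\phi(s)=\log\mathbb E\,(R^1)^s,\qquad \psi(s)=\log\mathbb E\,(R^2)^{-s},\qquad \Lambda(s)=\Lambda_{m,n}(s)=m\phi(s)-n\psi(s).
$$
The functions $\phi,\psi$ and their first derivatives vanish at $0$. Apart from normalization, $\theta$ enters $p_1$ only through $r^\theta$ and $p_2$ only through $r^{-\theta}$. Thus $\phi''(s)$ and $\psi''(s)$ are the values of $\sigma_1^2$ and $\sigma_2^2$ at parameter $\theta+s$.

Choose $0<\varepsilon\le1/6$ so that, on $[-6\varepsilon,6\varepsilon]$, the first four derivatives of $\phi,\psi$ are bounded by $C$ and $\phi'',\psi''\ge c$. On this interval, $0\le\phi(s),\psi(s)\le Cs^2$.

### The identity

For $(m,n)\ne(0,0)$ write
$$
Z=Z_{m,n}=H+V,
$$
where $H$ and $V$ are the total weights of the paths whose first step is horizontal and vertical, respectively. Then $H$ involves no weight on the vertical axis, and $V$ involves none on the horizontal axis.

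For $|s|,|t|\le6\varepsilon$, define $H_s$ and $V_t$ in the same way, with the same bulk weights, but with axis weights drawn from the tilted laws
$$
r^{s}e^{-\phi(s)}\,\mathbb P(R^1\in dr)\qquad\text{and}\qquad r^{-t}e^{-\psi(t)}\,\mathbb P(R^2\in dr).
$$
The likelihood ratios are monotone, so the first law increases stochastically with $s$ and the second decreases with $t$. Generating each axis weight as a quantile of its own uniform variable, we may assume that $H_s$ increases with $s$, that $V_t$ decreases with $t$, and that $(H_0,V_0)=(H,V)$.

**Lemma 3** ([R, EJS1, LS]). *For $|s|,|t|\le6\varepsilon$,*
$$
\mathbb E\,(H_s+V_t)^{t-s}=e^{\Lambda(t)-\Lambda(s)} .
$$

*Proof.* The tilted weights in $[0,m]\times[0,n]$ have density $Z_{m,0}^{\,s}Z_{0,n}^{-t}\,e^{-m\phi(s)-n\psi(t)}$ with respect to the original ones. So the left side equals
$$
e^{-m\phi(s)-n\psi(t)}\ \mathbb E\Big[\big(Z/Z_{0,n}\big)^{t}\big(Z/Z_{m,0}\big)^{-s}\Big].
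$$
By Lemma 1 for the north and east sides of the rectangle, this expectation is $e^{m\phi(t)+n\psi(s)}$. ∎

Positive moments of $Z$ follow at once, as in the right-tail estimates of [EJS1]. For $0<\lambda\le6\varepsilon\le1$,
$$
(H_0+V_\lambda)^\lambda\le Z^\lambda\le H_0^\lambda+V_0^\lambda\le (H_0+V_\lambda)^\lambda+(H_{-\lambda}+V_0)^\lambda .
$$
Taking expectations gives
$$
e^{\Lambda(\lambda)}\le\mathbb E Z^\lambda\le e^{\Lambda(\lambda)}+e^{-\Lambda(-\lambda)}. \tag{4}
$$

### The characteristic direction

Let $D(m,n)=m\sigma_1^2-n\sigma_2^2=\Lambda''(0)$. Under (1) we have $m+n\le CN$, $|D(m,n)|\le CN^{2/3}$ and $\Lambda'''(0)=6\kappa N+O(N^{2/3})$. Taylor's formula gives
$$
\Lambda(s)=\kappa Ns^3+O(N^{2/3}s^2+Ns^4).
$$

Call $s$ *admissible* if $KN^{-1/3}\le s\le\varepsilon$, and write
$$
L=\kappa Ns^3 .
$$
For admissible $s$ the error term is $O\big((K^{-1}+\varepsilon)L\big)$, and $L\ge\kappa K^3$. Fix $K\ge1$ large enough, and decrease $\varepsilon$, so that every admissible $s$ satisfies
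$$
L\ge4\qquad\text{and}\qquad |\Lambda(js)-j^3L|\le L/4\quad (|j|\le6). \tag{5}
$$
Admissible values exist when $N\ge N_0:=(K/\varepsilon)^3$. Since $\log2\le L/4$, (4) and (5) give
$$
\big|\log\mathbb EZ^{js}-j^3L\big|\le L/2\qquad(j=1,\dots,6). \tag{6}
$$

## 4. Proof of Theorem 1

### Lower bound

We use the second moment method, in the spirit of the right-tail lower bounds of [EJS1, LS]. Take $s=KN^{-1/3}$, so that $L=\kappa K^3\le C$. By the Paley–Zygmund inequality and (6),
$$
\mathbb P\big(Z^s\ge\tfrac12\mathbb EZ^s\big)\ge\frac{(\mathbb EZ^s)^2}{4\,\mathbb EZ^{2s}}\ge\tfrac14e^{-8L}.
$$
On this event $s\log Z\ge L/2-\log2\ge1$. Since $\log Z$ is centered,
$$
\operatorname{Var}\log Z\ge\tfrac14e^{-8L}s^{-2}\ge cN^{2/3}.
$$

### Upper bound

To control the left tail we would like a negative moment of $Z$. Lemma 3 gives one only for the larger variable $H_s+V_0$. However, it also bounds the right tail of $H_s$, so we can subtract $H_s$.

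Precisely, for any $(m,n)\ne(0,0)$ and $0<s\le\varepsilon$, Lemma 3 with $t=0$ and $t=2s$ gives
$$
\mathbb E\,(H_s+V_0)^{-s}=e^{-\Lambda(s)},\qquad \mathbb E\,H_s^{\,s}\le e^{\Lambda(2s)-\Lambda(s)}. \tag{7}
$$

**Lemma 4.** *For every $(m,n)\neq(0,0)$ and $0<s\le\varepsilon$,*
$$
\mathbb P\big(s\log Z\le\tfrac12\Lambda(2s)\big)\le3\exp\big(\tfrac12\Lambda(2s)-\Lambda(s)\big).
$$

*Proof.* Define $x$ by $x^s=e^{\Lambda(2s)/2}$. If $Z\le x$ then $V_0\le x$, so either $H_s+V_0\le2x$ or $H_s\ge x$. By Markov's inequality and (7),
$$
\mathbb P(Z\le x)\le(2x)^se^{-\Lambda(s)}+x^{-s}e^{\Lambda(2s)-\Lambda(s)}=(2^s+1)\,e^{\Lambda(2s)/2-\Lambda(s)}. \qquad∎
$$

Now assume (1) and let $s$ be admissible. To make the exponent in Lemma 4 negative, we move the endpoint up by $k=\lceil ANs\rceil$, where $A$ is a constant. Put $\widetilde\Lambda=\Lambda_{m,n+k}=\Lambda-k\psi$. By (5) and $\psi''\ge c$,
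$$
\tfrac12\widetilde\Lambda(2s)-\widetilde\Lambda(s)\le4L-cks^2\le-L
$$
once $A$ is fixed large enough. Since $Ns\ge1$, we have $ks^2\le CL$, and so $\frac12\widetilde\Lambda(2s)\ge-CL$. Lemma 4 gives
$$
\mathbb P(s\log Z_{m,n+k}\le-CL)\le3e^{-L}.
$$

By Lemma 1, $\mathbb E(Z_{m,n+k}/Z)^s=e^{k\psi(-s)}\le e^{CL}$. By (6), $\mathbb EZ^s\le e^{2L}$. Markov's inequality therefore gives
$$
\mathbb P\big(s\log(Z_{m,n+k}/Z)\ge(C+1)L\big)\le e^{-L},\qquad \mathbb P(s\log Z\ge3L)\le e^{-L}.
$$
Combining these three bounds, there is a constant $C_1$ such that, for all admissible $s$,
$$
\mathbb P\big(|\log Z|\ge C_1Ns^2\big)\le5e^{-\kappa Ns^3}.
$$
Substituting $y=C_1N^{2/3}s^2$, we obtain
$$
\mathbb P\big(|\log Z|\ge yN^{1/3}\big)\le5e^{-cy^{3/2}}\qquad\text{for } C_1K^2\le y\le C_1\varepsilon^2N^{2/3}.
$$

For larger $y$, (3) bounds the same probability by $CN^{2/3}y^{-4}\le Cy^{-3}$. It is therefore at most $\min(1,Cy^{-3})$ for all $y>0$. Integrating against $2y\,dy$ gives $\operatorname{Var}\log Z\le CN^{2/3}$. This proves Theorem 1. ∎

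## 5. Proof of Theorem 2

A standard consequence of the Burke property reduces both parts to statements about exit points; see [S] and [CN, Lemma 5.1].

**Lemma 5.** *Let $0\le k\le m$ and $0\le l\le n$. The law of $\big((v_1(l)-k)_+,\,(w_1(k)-l)_+\big)$ under $P_{m,n}$ is the law of $(t_1,t_2)$ under $P_{m-k,n-l}$.*

*Proof.* Under $Q_{m,n}$, the path traced backwards from $(m,n)$ is a Markov chain. It steps from $z\in\mathbb N^2$ to $z-e_j$ with probability $Y^j_zZ_{z-e_j}/Z_z$.

In the quadrant $(k,l)+\mathbb N^2$, recursion (2) computes these probabilities from the bulk weights of the quadrant and the ratios on the two half-lines leaving $(k,l)$. These ratios do not involve those bulk weights. So by Lemma 1, the joint law of the transition probabilities in the quadrant is the same for every $(k,l)$, up to translation.

The first position of the chain outside the quadrant is
$$
(k,l)+\big((v_1(l)-k)_+,\,(w_1(k)-l)_+\big).
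$$
For $(k,l)=(0,0)$ this is $(t_1,t_2)$, and the lemma follows. ∎

### Proof of (a)

This is the argument of [EJS2, LS]. For any $(m,n)\ne(0,0)$ and $0<s\le\varepsilon$,
$$
P_{m,n}(t_1>0)=\mathbb E\,\frac{H_0}{H_0+V_0}\le\mathbb E\Big(\frac{H_s}{H_s+V_0}\Big)^{s/2}\le\exp\big(\tfrac12\Lambda(2s)-\Lambda(s)\big).
$$
The first inequality uses $H_0\le H_s$ and $s/2\le1$. The second is Cauchy–Schwarz together with (7).

By Taylor's formula the exponent is at most $\frac12D(m,n)s^2+C(m+n)s^3$. If $m+n\le CN$, we may take $s$ to be a small constant multiple of $|D(m,n)|/N$. This gives
$$
P_{m,n}(t_1>0)\le\exp\big(-c\,|D(m,n)|^3/N^2\big)\qquad\text{if } D(m,n)<0\text{ and } m+n\le CN. \tag{8}
$$

Now assume (1) and put $u=bN^{2/3}$. Consider one of the first two events in (a), which we may assume is nonempty. It is contained in $\{v_1(l)>k\}$, where respectively
$$
(k,l)=\big(\lceil\tau m+u\rceil-1,\ \lfloor\tau n\rfloor\big)\qquad\text{or}\qquad(k,l)=\big(\lfloor\tau m\rfloor-1,\ \lfloor\tau n-u\rfloor\big).
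$$
Nonemptiness gives $k<m$ and $0\le l\le n$.

The function $D$ is linear and $|D(m,n)|\le CN^{2/3}$, so $D(k,l)\ge cu-CN^{2/3}$ in both cases. For $b\ge b_0$ with $b_0$ large, it follows that $D(k,l)>0$, which forces $k>0$, and that $D(m-k,n-l)\le-cu$. By Lemma 5 and (8),
$$
P_{m,n}(v_1(l)>k)=P_{m-k,n-l}(t_1>0)\le e^{-cb^3}.
$$

This argument rests only on Lemma 1 and the derivative bounds for $\phi,\psi$. These remain valid when the two axes are interchanged, which gives the other two events. ∎

### Proof of (b)

By (6), $\log\mathbb EZ^{3s}$ is about $27L$. We show that the paths with small exit points, taken alone, give at most $13L$.

**Lemma 6.** *There is a constant $a>0$ such that, under (1) and for every admissible $s$,*
$$
P_{m,n}\big(\max(t_1,t_2)>aNs\big)\ge e^{-217L}.
$$

*Proof.* Let $k=\lfloor aNs\rfloor$, and let $Z_*$ be the total weight of the paths with $\max(t_1,t_2)\le k$. The probability in question is $\mathbb Eq$, where $q=1-Z_*/Z$.

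The variable $Z_*$ depends only on the bulk and the first $k$ weights of each axis. The density
$$
g=(Z_{k,0}Z_{0,k})^{-2s}\,e^{-k\phi(-2s)-k\psi(2s)}
$$
tilts these $2k$ weights to the laws used in $H_{-2s}$ and $V_{2s}$. Dropping the restriction on the paths after tilting, and using Lemma 3 and (5), we get
$$
\mathbb E\big[gZ_*^{4s}\big]\le\mathbb E\,(H_{-2s}+V_{2s})^{4s}=e^{\Lambda(2s)-\Lambda(-2s)}\le e^{17L}.
$$
If $a$ is small enough, we also have
$$
\log\mathbb E g^{-3}=k\big[\phi(6s)+\psi(-6s)+3\phi(-2s)+3\psi(2s)\big]\le Cks^2\le L .
$$
Hölder's inequality now gives
$$
\mathbb EZ_*^{3s}\le\big(\mathbb E[gZ_*^{4s}]\big)^{3/4}\big(\mathbb Eg^{-3}\big)^{1/4}\le e^{13L}.
$$

Since $3s\le1$, we have $(1-q)Z^{3s}\le(1-q)^{3s}Z^{3s}=Z_*^{3s}$. Hence, by (6),
$$
\mathbb E[qZ^{3s}]\ge\mathbb EZ^{3s}-\mathbb EZ_*^{3s}\ge e^{26L}-e^{13L}\ge1 .
$$
By Cauchy–Schwarz, $q^2\le q$ and (6),
$$
1\le\mathbb Eq\cdot\mathbb EZ^{6s}\le e^{217L}\,\mathbb Eq. \qquad∎
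$$

To finish, let $(k,l)=(\lfloor\tau m\rfloor,\lfloor\tau n\rfloor)$ and $N'=(1-\tau)N$. If $N'\ge1$, then $(m-k,n-l)$ satisfies (1) with $(N',\gamma+1)$ in place of $(N,\gamma)$. Take $K$ and $a$ to be the constants for $\gamma+1$.

For $N$ large, Lemma 6 applies to this endpoint with $s=K(N')^{-1/3}$, for which $L=\kappa K^3\le C$. By Lemma 5, with $P_{m,n}$-probability at least a constant $c_0>0$,
$$
v_1(l)>k+aK(N')^{2/3}\qquad\text{or}\qquad w_1(k)>l+aK(N')^{2/3}.
$$
Since $k>\tau m-1$ and $l>\tau n-1$, part (b) follows with $c_1=\frac12aK(1-\tau)^{2/3}$, after increasing $N_0$. These choices are uniform for $\tau$ bounded away from $1$. This proves Theorem 2. ∎

## References

[BCS] M. Balázs, E. Cator, T. Seppäläinen, *Cube root fluctuations for the corner growth model associated to the exclusion process*, Electron. J. Probab. 11 (2006).

[BRS] M. Balázs, F. Rassoul-Agha, T. Seppäläinen, *Large deviations and wandering exponent for random walk in a dynamic beta environment*, Ann. Probab. 47 (2019).

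[BS] M. Balázs, T. Seppäläinen, *Order of current variance and diffusivity in the asymmetric simple exclusion process*, Ann. of Math. 171 (2010).

[CG] E. Cator, P. Groeneboom, *Second class particles and cube root asymptotics for Hammersley's process*, Ann. Probab. 34 (2006).

[CN] H. Chaumont, C. Noack, *Fluctuation exponents for stationary exactly solvable lattice polymer models via a Mellin transform framework*, ALEA 15 (2018), 509–547. Numbering follows arXiv:1711.08432.

[CN2] H. Chaumont, C. Noack, *Characterizing stationary 1+1 dimensional lattice polymer models*, Electron. J. Probab. 23 (2018), no. 38.

[CSS] I. Corwin, T. Seppäläinen, H. Shen, *The strict-weak lattice polymer*, J. Stat. Phys. 160 (2015).

[EGO] E. Emrah, N. Georgiou, J. Ortmann, *Coupling derivation of optimal-order central moment bounds in exponential last-passage percolation*, arXiv:2204.06613.

[EJS1] E. Emrah, C. Janjigian, T. Seppäläinen, *Right-tail moderate deviations in the exponential last-passage percolation*, arXiv:2004.04285.

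[EJS2] E. Emrah, C. Janjigian, T. Seppäläinen, *Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique*, Probab. Math. Phys. 4 (2023).

[LS] B. Landon, P. Sosoe, *Upper tail bounds for stationary KPZ models*, Comm. Math. Phys. 401 (2023), 1311–1335.

[R] E. M. Rains, *A mean identity for longest increasing subsequence problems*, arXiv:math/0004082.

[RSS] F. Rassoul-Agha, T. Seppäläinen, X. Shen, *Coalescence and total-variation distance of semi-infinite inverse-gamma polymers*, arXiv:2305.10265.

[S] T. Seppäläinen, *Scaling for a one-dimensional directed polymer with boundary conditions*, Ann. Probab. 40 (2012), 19–73.

[SS] T. Seppäläinen, X. Shen, *Coalescence estimates for the corner growth model with exponential weights*, Electron. J. Probab. 25 (2020).

[T] T. Thiery, *Stationary measures for two dual families of finite and zero temperature models of directed polymers on the square lattice*, arXiv:1604.07995.

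[X] Y. Xie, *Limiting distributions and deviation estimates of random walks in dynamic random environments*, Ph.D. thesis, Purdue University, 2022.
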